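\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathrm P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mb}{\medskip\noindent}
\newcommand{\gb}{\bigskip\noindent}
\newcommand{\dem}{\noindent{\bf Proof: }}
\newcommand{\findem}{\hfill$\square$\par}
\newcommand{\step}[1]{\gb{$\bullet$ \bf #1}\par\nopagebreak\mb}

\title{Second order differential inclusions with several constraints: a short convergence proof for a numerical scheme, and two counterexamples to the inelastic impact law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the theorem of Bernicot and Lefebvre-Lepot on the convergence of Maury's scheme for second order differential inclusions with several moving constraints. The theorem is false as stated. In a planar obtuse wedge, the limit of the scheme can violate the impact law under a constant force, and there is a $C^\infty$ force for which the problem has no solution. We give a short proof of all its other conclusions under the original assumptions. We also prove the impact law at every time when no two constraints with positively correlated gradients both deliver an impulse.
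\end{abstract}

\mb{\bf Key-words:} Second order differential inclusions; Inelastic collisions; Numerical scheme; Non-existence.

\mb{\bf MSC:} 34A60; 34A12; 65L20.

\section{Introduction}

We consider a point $q(t)\in\R^d$ which is driven by a force $f$, is confined to a moving set $Q(t)$, and undergoes inelastic impacts on its boundary. The equations are
\begin{equation}\label{incl}
\ddot q+\mathrm N(Q(t),q)\ni f(t,q),\qquad \dot q(t^+)=\PP_{\C_{t,q(t)}}\,\dot q(t^-),
\end{equation}
where $\mathrm N$ is the proximal normal cone, $\C_{t,q}$ is the set of admissible velocities and $\PP$ is the Euclidean projection. The second relation is the impact law of J.J.~Moreau \cite{Mo1}.

\mb Such inclusions go back to M.~Schatzman \cite{Sc}, who showed that smooth data do not give uniqueness. For one constraint, existence was proved by M.D.P.~Monteiro Marques \cite{MM}. For several constraints and analytic data, P.~Ballard \cite{Ba} proved existence and uniqueness. Without analyticity, L.~Paoli \cite{P05,P10} proved the convergence of time-stepping schemes when the active gradients are independent and have pairwise non-positive inner products. This angle condition also appears in her study of continuity with respect to the data \cite{P04}. Moving constraints are treated in \cite{P11}.

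\mb B.~Maury \cite{Ma} introduced a scheme in which the constraints are linearized at each step, and proved its convergence for one constraint. The main theorem of F.~Bernicot and A.~Lefebvre-Lepot \cite{BL} asserts that a subsequence converges to a solution of (\ref{incl}) for several moving constraints, with no angle condition. An existence theorem for more general sets is stated by F.~Bernicot and J.~Venel in \cite{BV}.

\mb We do not prove the theorem of \cite{BL} as stated, because its assertion about the impact law is false. We disprove that assertion, and give a short proof of the theorem with that assertion corrected. No result of \cite{BL} or \cite{BV} is used.

\gb{\bf The framework}

\mb The assumptions are those of \cite{BL}. Let $I=[0,T]$, and let $g_1,\dots,g_p:I\times\R^d\to\R$ be continuous, and convex in the second variable. We write $\nabla$ for the gradient in that variable, and set
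$$Q_i(t)=\{q,\ g_i(t,q)\ge0\},\qquad Q(t)=\bigcap_iQ_i(t),\qquad \Omega=\{(t,q),\ q\in Q(t)\}.$$
There are positive constants $c,\alpha,\beta,M,\gamma,\rho$ and open sets $U_i(t)$ with the following properties.
\begin{itemize}
\item[(A0)] $U_i(t)$ contains the closed $c$-neighbourhood of $Q_i(t)$. (This is the sense in which (A0) is used in \cite{BL}.)
\item[(A1--5)] $g_i(t,\cdot)\in C^2(U_i(t))$, and for $q\in U_i(t)$ we have at $(t,q)$
$$\alpha\le|\nabla g_i|\le\beta,\qquad|\partial_tg_i|\le\beta,\qquad|\partial_t\nabla g_i|,\ |\mathrm D^2_qg_i|,\ |\partial_t^2g_i|\le M.$$
\item[(A6)] For $z\in\Omega$, $I_\rho(z):=\{i,\ g_i(z)\le\rho\}$ and all $\lambda_i\ge0$,
$$\sum_{i\in I_\rho(z)}\lambda_i|\nabla g_i(z)|\le\gamma\Big|\sum_{i\in I_\rho(z)}\lambda_i\nabla g_i(z)\Big|.$$
\end{itemize}
The force $f$ is measurable. On $U(t):=\bigcap_iU_i(t)$, the map $f(t,\cdot)$ is $K_L$-Lipschitz and bounded by $F(t)$, where $F\in L^1(I)$. The initial data are $q_0\in\mathrm{int}\,Q(0)$ and $u_0\in\R^d$.

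For $z\in\Omega$ we put
$$\ell_i(z;w)=\partial_tg_i(z)+\la\nabla g_i(z),w\ra,\qquad\C_z=\{w,\ \ell_i(z;w)\ge0\text{ whenever }g_i(z)=0\}.$$
A solution consists of $q\in W^{1,\infty}(I,\R^d)$ with $u=\dot q\in BV(I,\R^d)$, and of positive measures $\lambda\in\mathcal M_+(I)^p$, such that, with $z(t)=(t,q(t))$,
\begin{gather}
q(t)\in Q(t)\ \text{ for all }t,\qquad q(0)=q_0,\qquad u(0)=u^+(0)=u_0,\tag{P1}\label{P1}\\
du=f(z(t))\,dt+\sum_i\nabla g_i(z(t))\,\lambda_i,\qquad\mathrm{supp}\,\lambda_i\subset\{t,\ g_i(z(t))=0\},\tag{P2}\label{P2}\\
u^+(t)=\PP_{\C_{z(t)}}u^-(t)\qquad\text{for }0<t<T.\tag{IL}\label{IL}
\end{gather}
By Taylor's formula, $-\nabla g_i$ is a proximal normal wherever $g_i=0$, so (\ref{P2}) implies the inclusion in (\ref{incl}). For the wedges considered below the two are equivalent.

\mb We now recall the scheme. Let $h=T/N$, $t^n=nh$ and $(q^0,u^0)=(q_0,u_0)$. Given $(q^n,u^n)$, set
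$$f^n=\frac1h\int_{t^n}^{t^{n+1}}f(s,q^n)\,ds,\qquad\varphi_i^n(w)=\frac{g_i(t^{n+1},q^n)}h+\la\nabla g_i(t^{n+1},q^n),w\ra,$$
and $K^n=\{w,\ \varphi^n_i(w)\ge0\text{ for all }i\}$. Then
$$u^{n+1}=\PP_{K^n}(u^n+hf^n),\qquad q^{n+1}=q^n+hu^{n+1}.$$
Since $K^n$ is a polyhedron, there are multipliers $\lambda_i^{n+1}\ge0$ (any choice will do) with
\begin{equation}\label{kkt}
u^{n+1}=u^n+hf^n+h\sum_i\lambda_i^{n+1}\nabla g_i(t^{n+1},q^n),\qquad\lambda_i^{n+1}\varphi_i^n(u^{n+1})=0.
\end{equation}
Let $q_h$ be the piecewise affine interpolant of the $q^n$, and let $u_h=u^{n+1}$ and $\lambda_h=\lambda^{n+1}$ on $]t^n,t^{n+1}]$. We write $z^n=(t^n,q^n)$ and $|(t,q)|=|t|+|q|$.

\gb{\bf Results}

\begin{thm}\label{main}
Under the above assumptions the scheme is well defined for small $h$. Along a subsequence,
$$u_h\to u\text{ in }L^1,\qquad q_h\to q\text{ in }W^{1,1}\text{ and }L^\infty,\qquad\lambda_h\stackrel{\star}{\rightharpoonup}\lambda\text{ in }\mathcal M_+(I)^p,$$
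where $q\in W^{1,\infty}$, $u=\dot q\in BV$, and (\ref{P1}), (\ref{P2}) hold. For $t\in\,]0,T[$, put $a_i=\nabla g_i(z(t))$ and $\mu_i=\lambda_i(\{t\})$. Then:
\begin{itemize}
\item[(i)] $u^+(t)\in\C_{z(t)}$, and $|u^+(t)-w|\le|u^-(t)-w|$ for every $w\in\C_{z(t)}$.
\item[(ii)] If $\mu_i>0$, then $0\le\ell_i(z(t);u^+(t))\le\sum_{j\ne i}\mu_j\max\{\la a_i,a_j\ra,0\}$.
\item[(iii)] The law (\ref{IL}) holds at $t$ provided that $\mu_i\mu_j\la a_i,a_j\ra\le0$ for all $i\ne j$.
\end{itemize}
In particular, the limit solves the whole problem (\ref{P1}), (\ref{P2}), (\ref{IL}) under the angle condition
\begin{equation}\label{angle}
\la\nabla g_i(z),\nabla g_j(z)\ra\le0\qquad\text{whenever }z\in\Omega,\ i\ne j,\ g_i(z)=g_j(z)=0.
\end{equation}
\end{thm}

The statement in \cite{BL} is Theorem \ref{main} with (i)--(iii) replaced by (\ref{IL}) at all times. The next result shows that this fails in every obtuse wedge, that is, in every planar wedge which violates (\ref{angle}).

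\begin{thm}\label{cex1}
Let $\kappa>0$, $T=2$ and, for $q=(x,y)\in\R^2$,
$$g_1=y,\qquad g_2=x+\kappa y,\qquad f=(4,0),\qquad q_0=(3,\kappa),\qquad u_0=(-5,-\kappa).$$
All the assumptions hold, and every subsequential limit of the scheme violates (\ref{IL}) at $t=1$.
\end{thm}

No other scheme can repair the statement, because existence fails too.

\begin{thm}\label{cex2}
For $g_1=y$ and $g_2=x+y$, there are initial data with $q_0\in\mathrm{int}\,Q$ and a $C^\infty$ force $f=f(t)$ such that (\ref{P1}), (\ref{P2}), (\ref{IL}) have no solution.
\end{thm}

This wedge is also admissible in the sense of \cite{BV}, so the existence theorem stated there needs a restriction as well. We have not found Theorems \ref{cex1} and \ref{cex2} in the literature.

\mb The faulty step of \cite{BL} is in the proof of the collision law (Subsection 3.2 there). The sum $\sum_k|u^{k+1}-u^k|^2$ over the steps near an impact is bounded below, in the limit, by $|u^+-u^-|^2$. But the scheme may perform the jump in two stages $\delta_1,\delta_2$, and $|\delta_1|^2+|\delta_2|^2<|\delta_1+\delta_2|^2$ when $\la\delta_1,\delta_2\ra>0$.

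\mb The proof of Theorem \ref{main} compares the computed velocity with an inward velocity, as in \cite{MM,Ve,BL}. The simplification is to change this inward velocity only when the discrete trajectory has moved by a fixed distance. Its variation is then controlled by the length of the trajectory, and one Gronwall inequality bounds the velocities, their variation and the multipliers together. This replaces the iteration over shrinking time intervals and the two further estimates of \cite{BL}. For (ii) we go back to the last step at which a constraint acts. We recall arguments of this kind from \cite{Ma,P05,P10}, and do not claim the idea.

Section \ref{sec:cv} proves Theorem \ref{main}, with the estimates postponed to Section \ref{sec:aux}. Section \ref{sec:cex} contains the counterexamples, and Section \ref{sec:model} deals with rigid spheres.

\section{Convergence result}\label{sec:cv}

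We prove Theorem \ref{main} in five steps.

\step{Step 1: Feasibility}
Let $h\le h_0$, with $h_0$ as in Lemma \ref{inward}, and suppose that $z^n\in\Omega$. By Lemma \ref{box}, $q^n\in U(s)$ for $s\in[t^n,t^{n+1}]$, so $f^n$ and $K^n$ are defined. By Lemma \ref{inward}, $K^n$ is not empty. Convexity gives $g_i(z^{n+1})\ge h\varphi_i^n(u^{n+1})\ge0$. By induction, the scheme is well defined and $z^n\in\Omega$ for all $n$.

\step{Step 2: Bounds and compactness}
The following is proved in Subsection \ref{sub:bounds}.

\begin{prop}\label{bounds}
There is $K$, independent of $h\le h_0$, such that $|u^n|\le K$ for all $n$ and $\sum_i\|\lambda_{h,i}\|_{L^1}\le2K^2$.
\end{prop}

By (\ref{kkt}), the variation of $u_h$ is then at most $\|F\|_{L^1}+2\beta K^2$. By the theorems of Ascoli and Banach--Alaoglu, along a subsequence $q_h$ converges uniformly to a Lipschitz map $q$, and $\lambda_h\stackrel{\star}{\rightharpoonup}\lambda\in\mathcal M_+(I)^p$. Clearly $q(0)=q_0$, and $z(t)\in\Omega$ because $\Omega$ is closed.

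Define $\bar q_h=q^n$ and $\bar z_h=(t^{n+1},q^n)$ on $]t^n,t^{n+1}]$. They converge uniformly to $q$ and $z$. By Lemma \ref{box}, $g_i(\bar z_h)$ and $\nabla g_i(\bar z_h)$ converge uniformly to $g_i(z)$ and $\nabla g_i(z)$.

\step{Step 3: The equation of motion}
For $t\in\,]t^{n-1},t^n]$, summing (\ref{kkt}) gives
$$u_h(t)=u_0+\int_0^{t^n}f(s,\bar q_h(s))\,ds+\sum_i\int_0^{t^n}\nabla g_i(\bar z_h(s))\,\lambda_{h,i}(s)\,ds.$$
If $t$ is not an atom of $\lambda$, the right side converges to
$$u(t):=u_0+\int_0^tf(z(s))\,ds+\sum_i\int_{[0,t]}\nabla g_i(z(s))\,d\lambda_i(s).$$
This function belongs to $BV$ and satisfies the equation in (\ref{P2}). There are at most countably many atoms, so $u_h\to u$ in $L^1$ by dominated convergence. Hence $\dot q=u$ and $q_h\to q$ in $W^{1,1}$.

\step{Step 4: Supports and initial velocity}
If $\lambda_i^{n+1}>0$, then $\varphi_i^n(u^{n+1})=0$, so $g_i(t^{n+1},q^n)\le\beta Kh$. Thus, on any compact set of times where $g_i(z(t))>0$, the function $\lambda_{h,i}$ vanishes for small $h$. This gives the support condition in (\ref{P2}).

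Since $q_0$ is an interior point and the gradients do not vanish, $g_i(0,q_0)>0$ for all $i$. So $\lambda=0$ near $t=0$, which completes (\ref{P1}).

\step{Step 5: Impacts}
Fix $t\in\,]0,T[$, and write $\ell_i=\ell_i(z(t);\cdot)$ and $J=\{i,\ g_i(z(t))=0\}$. For $i\in J$, the function $g_i(z(\cdot))$ is nonnegative and vanishes at $t$. Its right derivative $\ell_i(u^+(t))$ is therefore nonnegative, so $u^+(t)\in\C_{z(t)}$. The remaining inequalities in (i) and (ii) are proved in Subsection \ref{sub:impact}.

Under the hypothesis of (iii), statement (ii) gives $\mu_i\ell_i(u^+(t))=0$ for all $i$. Moreover $u^+(t)-u^-(t)=\sum_{i\in J}\mu_ia_i$ by (\ref{P2}). Hence, for $w\in\C_{z(t)}$,
$$\la u^+(t)-u^-(t),w-u^+(t)\ra=\sum_{i\in J}\mu_i\ell_i(w)\ge0,$$
which is (\ref{IL}).\findem

\section{Auxiliary results}\label{sec:aux}

The first lemma says where the bounds (A1--5) may be used.

\begin{lem}\label{box}
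Let $r_0=\alpha c/(2\beta)$ and $z=(t,q)\in\Omega$. If $s\in I$, $|s-t|\le r_0$ and $|x-q|\le r_0$, then $x\in U(s)$. On this set of pairs $(s,x)$, $g_i$ is $\beta$-Lipschitz, and $\partial_tg_i$, $\nabla g_i$ are $M$-Lipschitz.
\end{lem}

\dem Let $y=q+\frac c2\nabla g_i(z)/|\nabla g_i(z)|$. By convexity, $g_i(t,y)\ge\alpha c/2=\beta r_0$. As long as $g_i(s,y)\ge0$ we have $|\partial_tg_i(s,y)|\le\beta$, so $y\in Q_i(s)$ for $|s-t|\le r_0$. Since $|x-y|\le c$, (A0) gives $x\in U_i(s)$. The Lipschitz bounds follow from (A1--5).\findem

\mb In particular, if $z,z^n\in\Omega$ and $|z^n-z|+h\le r_0$, the mean value theorem in time gives
\begin{equation}\label{taylor}
\varphi_i^n(w)\ge\frac{g_i(z^n)}h+\ell_i(z;w)-M(1+|w|)\,(|z^n-z|+h).
\end{equation}

\begin{lem}\label{inward}
There are constants $W,r>0$ and $h_0\in\,]0,r_0]$, and for each $z\in\Omega$ a vector $w(z)$ with $|w(z)|\le W$, such that $\varphi_i^n(w(z))\ge1$ for all $i$ whenever $z^n\in\Omega$, $|z^n-z|\le r$ and $h\le h_0$.
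\end{lem}

\dem If $I_\rho(z)$ is empty, take $w(z)=0$. Otherwise let $a$ be the point of least norm in the convex hull of the $\nabla g_i(z)$, $i\in I_\rho(z)$. Then $\la\nabla g_i(z),a\ra\ge|a|^2$ for these $i$, and $|a|\ge\alpha/\gamma$ by (A6). Take $w(z)=(\beta+2)a/|a|^2$ and
$$W=\frac{(\beta+2)\gamma}\alpha,\quad r=\min\Big\{\frac{r_0}2,\frac1{2M(1+W)},\frac\rho{2\beta}\Big\},\quad h_0=\min\Big\{r,\frac\rho{4+2\beta(1+W)}\Big\}.$$
The error term in (\ref{taylor}) is then at most $1$, and the first two terms add up to at least $2$. Indeed, for $i\in I_\rho(z)$ we have $g_i(z^n)\ge0$ and $\ell_i(z;w(z))\ge2$. For the other indices, $g_i(z^n)\ge\rho/2$ and $\ell_i(z;w(z))\ge-\beta(1+W)$.\findem

\mb Both remaining proofs use the following inequality, valid for every $w\in\R^d$:
\begin{equation}\label{key}
|u^{n+1}-w|^2+2h\sum_i\lambda_i^{n+1}\varphi_i^n(w)\le|u^n+hf^n-w|^2.
\end{equation}
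To check it, note that by (\ref{kkt}) the middle term equals $2\la u^n+hf^n-u^{n+1},u^{n+1}-w\ra$, and expand the right side.

\subsection{Bounds on velocities and multipliers (Proposition \ref{bounds})}\label{sub:bounds}

Define base points by $\zeta^0=z^0$ and
$$\zeta^n=\zeta^{n-1}\ \text{ if }|z^n-\zeta^{n-1}|\le r,\qquad\zeta^n=z^n\ \text{ otherwise.}$$
Put $w^n=w(\zeta^n)$. Then $\varphi_i^n(w^n)\ge1$ for all $i$ and $n$. Each change of base point uses up a length greater than $r$ of the polygon $z^0,z^1,\dots$, and $|z^k-z^{k-1}|=h(1+|u^k|)$. Hence, with $B=2W/r$,
\begin{equation}\label{varw}
\sum_{k=1}^n|w^k-w^{k-1}|\le Bh\sum_{k=1}^n(1+|u^k|).
\end{equation}
By (\ref{key}), the number $D^k:=|u^k+hf^k-w^k|-|u^{k+1}-w^k|$ is nonnegative. With $w^{-1}:=w^0$, the triangle inequality gives
$$|u^{k+1}-w^k|+D^k\le|u^k-w^{k-1}|+h|f^k|+|w^k-w^{k-1}|.$$
Sum over $0\le k\le n$ and use (\ref{varw}). With $A=|u_0|+2W+\|F\|_{L^1}+BT$, we get
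$$|u^{n+1}|+\sum_{k=0}^nD^k\le A+Bh\sum_{k=1}^n|u^k|=:R_n.$$
Thus $R_{n+1}\le(1+Bh)R_n$, so $R_n\le K:=Ae^{BT}$. This bounds both $|u^n|$ and $\sum_kD^k$ by $K$. Finally, (\ref{key}) with $w=w^k$ gives
$$2h\sum_i\lambda_i^{k+1}\le D^k\big(|u^k+hf^k-w^k|+|u^{k+1}-w^k|\big)\le4KD^k,$$
and we sum over $k$.\findem

\subsection{Inequalities at an impact (Theorem \ref{main} (i) and (ii))}\label{sub:impact}

We keep the notation of Step 5. Take $\epsilon>0$ such that $t\pm\epsilon$ are not atoms of $\lambda$. Let $m<n$ be the indices with $t-\epsilon\in\,]t^{m-1},t^m]$ and $t+\epsilon\in\,]t^{n-1},t^n]$. Below, $k$ ranges over $m\le k<n$, and $o(1)$ denotes a quantity which tends to $0$, uniformly in $k$, when first $h\to0$ and then $\epsilon\to0$. By Steps 2 and 3,
\begin{gather*}
u^m=u^-(t)+o(1),\qquad u^n=u^+(t)+o(1),\qquad\nabla g_i(t^{k+1},q^k)=a_i+o(1),\\
\sum_kh\lambda_i^{k+1}=\mu_i+o(1),\qquad\sum_kh|f^k|=o(1).
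\end{gather*}
By Step 4, $\lambda_i^{k+1}=0$ for $i\notin J$, once $\epsilon$ and then $h$ are small. Since $g_i(z^k)\ge0$, (\ref{taylor}) gives
\begin{equation}\label{low}
\varphi_i^k(w)\ge\ell_i(w)-o(1),\qquad\text{uniformly for bounded }w.
\end{equation}

\mb{\bf Proof of (i).} Let $w\in\C_{z(t)}$, so that $\ell_i(w)\ge0$ for $i\in J$. By (\ref{key}) and (\ref{low}), for a constant $C$,
$$|u^{k+1}-w|^2\le|u^k-w|^2+Ch|f^k|+o(1)\sum_ih\lambda_i^{k+1}.$$
Sum over $k$ and pass to the limit.\findem

\mb{\bf Proof of (ii).} Since $\mu_i>0$, for small $h$ there is a last index $k$ with $\lambda_i^{k+1}>0$. There $\varphi_i^k(u^{k+1})=0$, so $\ell_i(u^{k+1})\le o(1)$ by (\ref{low}). From $u^{k+1}$ to $u^n$, only the force and the constraints $j\ne i$ act. Summing (\ref{kkt}) over these steps gives
$$\ell_i(u^n)=\ell_i(u^{k+1})+\la a_i,u^n-u^{k+1}\ra\le\sum_{j\ne i}\mu_j\max\{\la a_i,a_j\ra,0\}+o(1),$$
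and we pass to the limit.\findem

\mb This completes the proof of Theorem \ref{main}.

\section{Counterexamples}\label{sec:cex}

In both examples the constraints are affine and independent of time, so (A0)--(A5) hold with $U_i=\{g_i>-1\}$. Since $\la\nabla g_1,\nabla g_2\ra>0$, (A6) holds with $\gamma=\sqrt2$ and any $\rho$. The set $Q$ is a convex cone, and the set of admissible velocities at the corner $0$ is $Q$ itself. We call the side $\{g_1=0\}$ of $Q$ the \emph{floor}, and the side $\{g_2=0\}$ the \emph{ramp}.

The mechanism is a known one. A particle which meets the floor just before the corner is projected twice, whereas a particle which meets the corner directly is projected once (see \cite{PS,P04}).

\subsection{The limit of the scheme (Theorem \ref{cex1})}

For affine constraints the scheme reads $q^{n+1}=\PP_Q(q^n+hu^n+h^2f)$. Let $N\ge4$, and let $m$ be the first index with $t^m\ge1$. If the constraint $g_2$ is dropped, the two coordinates decouple and the iterates are
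\begin{equation}\label{iter}
x^n=(1-t^n)(3-2t^n)+2ht^n,\qquad y^n=\kappa\max\{1-t^n,0\}.
\end{equation}
For $n\le m+1$ we have $x^n>0$. This is clear if $t^n\le1$, and if $t^n=1+s$ with $0<s<2h$, then $x^n\ge-s+2h$. So these points lie in $Q$, and (\ref{iter}) gives the iterates of the full scheme up to $n=m+1$. In particular $u^{m+1}=(4t^{m+1}-5,0)$.

Let $e=(-\kappa,1)$. Then $\la\nabla g_1,e\ra=1$, $\la\nabla g_2,e\ra=0$ and $\la f,e\ra=-4\kappa$, so (\ref{kkt}) yields
$$\la u^n,e\ra\ge\kappa(5-4t^n)\qquad\text{for all }n\ge m+1.$$
Every limit therefore satisfies $\la u^+(1),e\ra\ge\kappa>0$. On the other hand, (\ref{iter}) gives $q(1)=0$ and $u^-(1)=(-1,-\kappa)=-\nabla g_2$. The projection of this vector onto $Q$ is $0$, so (\ref{IL}) would require $u^+(1)=0$.\findem

\subsection{A problem without solution (Theorem \ref{cex2})}

The force aims the particle at the corner at infinitely many times, which decrease to $0$. An attempt will hit the corner exactly if and only if all earlier attempts have come in along the floor, and this is contradictory. Forces made of accumulating smooth pulses are familiar from the non-uniqueness examples in \cite{Sc,Ba}. The logical pattern is that of Yablo's paradox \cite{Ya}.

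\mb{\bf The data.} We translate time so that $I=[-1,1]$. Let
$$b=\nabla g_1+\nabla g_2=(1,2),\qquad e=(-\tfrac12,\tfrac12).$$
The vector $-b$ lies in the interior of the polar cone of $Q$, so $\PP_Q=0$ near $-b$. Let $\pi_1$ and $\pi_2$ be the orthogonal projections onto the lines of the floor and of the ramp. The map $\Pi=\pi_2\pi_1$ sends $(x,y)$ to $(x/2,-x/2)$. For $k\ge1$, put
$$t_k=4^{-k},\qquad v_k=4^{-k^2},\qquad X_k(t)=v_k(3t_k-t)\,b,\qquad Y_k(t)=\Pi X_k(t)=v_k(t-3t_k)\,e.$$
Choose $\chi\in C^\infty(\R)$ which is $0$ on $]-\infty,1]$, positive on $]1,\infty[$ and $1$ on $[2,\infty[$. Let $\chi_k(t)=\chi(t/t_k)$, and define
$$f=0\ \text{ on }[-1,0],\qquad f=\frac{d^2}{dt^2}\big[\chi_k\,(X_k-Y_{k+1})\big]\ \text{ on }[t_k,4t_k].$$
We call $[t_k,4t_k]$ the $k$-th \emph{cycle}, so that larger indices come earlier. On this cycle, $f$ vanishes outside $]t_k,2t_k[$ and $|f^{(j)}|\le C_jv_kt_k^{-1-j}$ for all $j$. Hence $f\in C^\infty(I)$. The initial data are $q(-1)=b$ and $u(-1)=-b$.

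\mb Suppose that a solution exists. It has the following three properties.
\begin{itemize}
\item[(a)] \emph{For $s<t$, $|u^+(t)|\le|u^+(s)|+\int_s^t|f|$.}

We use the formula $d|u|^2=\la u^++u^-,du\ra$, valid for every $BV$ function \cite{Mo2}. At a point of $\mathrm{supp}\,\lambda_i$ where $u$ is continuous, $g_i(q(\cdot))$ has a minimum, so $\la\nabla g_i,u\ra=0$. At a jump, $|u^+|\le|u^-|$ by (\ref{IL}). Hence $d|u|^2\le2|u||f|\,dt$, which gives the claim.

\item[(b)] \emph{Let $\bar q$ solve $\ddot{\bar q}=f$ with data $(q(s),u^+(s))$ at time $s$. At any later time at which $\bar q$ is interior to $Q$, so is $q$.}

Indeed, $q-\bar q$ is a nonnegative combination of $\nabla g_1$ and $\nabla g_2$, which belong to the convex cone $Q$.

\item[(c)] \emph{While $f=0$, a particle which sets off along a side keeps its velocity until it next meets the corner.}

Until then the reaction is normal to that side. So the tangential velocity is constant, while the speed cannot increase by (a).
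\end{itemize}

\mb{\bf 1) Approach to the corner.} On $[-1,0]$ we have $q(t)=-tb$, so $q(0)=0$ and $u^+(0)=0$. By (a), $|u^+|\le C\sum_{j>k}v_j=o(v_k)$ on $[0,t_k]$ as $k\to\infty$.

Rescale the $k$-th cycle by $\hat q_k(s)=q(t_ks)/(v_kt_k)$, $1\le s\le4$. The position and right velocity at $s=1$ tend to $0$. The rescaled force tends uniformly to $\phi''b$, where $\phi(s)=\chi(s)(3-s)$.

Fix $\eta\in\,]0,1[$. The unconstrained motion from $s=1$ tends uniformly to $\phi b$, which is interior to $Q$ on $[1+\eta,2]$. By (b), there is no contact on this interval for large $k$. By (a), the position and velocity at $s=1+\eta$ are $O(\eta)+o(1)$, while those of $\phi b$ are $O(\eta)$. The position and velocity at $s=2$ thus differ from those of $\phi b$ by $O(\eta)+o(1)$. As $\eta$ is arbitrary,
\begin{equation}\label{approach}
\hat q_k(2)\to b,\qquad\hat q_k'(2)\to-b.
\end{equation}

\mb{\bf 2) Passage through the corner.} Let $\tilde X_k$ and $\tilde Y_k$ be the affine maps tangent to $q$, from the right, at $2t_k$ and $4t_k$. The force vanishes on $[2t_k,4t_k]$. By (\ref{approach}), for large $k$ the particle follows $\tilde X_k$ until a first contact. In rescaled variables, this happens at time $3+o(1)$, at distance $o(1)$ from the corner, with velocity $-b+o(1)$. By (\ref{IL}), (a) and (c), there are three cases.
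\begin{itemize}
\item The first contact is on the floor, away from the corner. The particle follows $\pi_1\tilde X_k$, with rescaled velocity close to $(-1,0)$, and reaches the corner at rescaled time $3+o(1)$. Since $\PP_Q(-1,0)=\pi_2(-1,0)=e$, it then climbs the ramp, and $\tilde Y_k=\Pi\tilde X_k$. We call such a cycle \emph{regular}.
\item The first contact is at the corner. The particle stops, and $\tilde Y_k=0$.
\item The first contact is on the ramp, away from the corner. The particle slides down with rescaled velocity close to $(\frac12,-\frac12)$, and reaches the corner at rescaled time $3+o(1)$. Since $\PP_Q(\frac12,-\frac12)=(\frac12,0)$, it leaves along the floor.
\end{itemize}
In all cases $\tilde Y_k(t)\in Q$ for all $t\ge4t_k$. If the cycle is not regular, these points lie on the floor.

\mb{\bf 3) From one cycle to the next.} Put $\xi_k=\tilde Y_k-Y_k$. The unconstrained motion starting at time $t_k=4t_{k+1}$ is $\tilde Y_{k+1}+\chi_k(X_k-Y_{k+1})$. For large $k$ it is interior to $Q$ on $]t_k,2t_k]$, because there $\tilde Y_{k+1}\in Q$, $\chi_k>0$ and $X_k-Y_{k+1}=v_kt_k((3-s)b+o(1))$. By (b) there is no contact, so $q$ equals this motion. Hence there is $k_0$ such that, for $k\ge k_0$, the three cases above apply and
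\begin{equation}\label{rec}
\tilde X_k=X_k+\xi_{k+1},\qquad\text{and}\qquad\xi_k=\Pi\xi_{k+1}\ \text{ if cycle $k$ is regular.}
\end{equation}

\mb{\bf 4) The contradiction.} Let $S=\{(x,y),\ x>0,\ y\le0\}$, so that $\Pi S\subset S$. Say that $\xi_k$ is \emph{positive} if $\xi_k(t)\in S$ for all $t\ge4t_k$. If cycle $k\ge k_0$ is not regular, then $\xi_k$ is positive, because $\tilde Y_k(t)$ is on the floor and $-Y_k(t)\in S$.

Next suppose that $k\ge k_0$ and $\xi_{k+1}$ is positive. By (\ref{rec}), the first contact point of cycle $k$ has the form $\theta b+\xi$ with $\theta\in\R$ and $\xi\in S$. Its ordinate is nonnegative, so $\theta\ge0$, and its abscissa is then positive. Thus cycle $k$ is regular, and $\xi_k=\Pi\xi_{k+1}$ is positive again.

It follows that at most one cycle of index $k\ge k_0$ is not regular. Fix $k\ge k_0$ such that all cycles of index at least $k$ are regular. Then $\xi_{k+1}=\Pi^n\xi_{k+1+n}$ for all $n$. The affine maps $\xi_j$ have bounded coefficients and $\Pi^n=2^{1-n}\Pi\to0$, so $\xi_{k+1}=0$. By (\ref{rec}), $\tilde X_k=X_k$. The first contact of cycle $k$ is therefore at the corner, and this cycle is not regular. This contradiction proves the theorem.\findem

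\section{Application to inelastic collisions of spheres}\label{sec:model}

We end with the model of \cite{Ma,BL}. Consider finitely many spheres of unit mass, with centres $q_i\in\R^3$ and radii $r_i>0$. The constraints are the convex functions $g_{ij}(q)=|q_i-q_j|-r_i-r_j$. With $r_*=\min_ir_i$, assumptions (A0)--(A5) hold on $U_{ij}=\{|q_i-q_j|>r_*\}$.

Assumption (A6) follows from the usual dilation argument. Join $i$ and $j$ when $g_{ij}(q)\le\rho$, and let $v_i=q_i-q_{i'}$, where $i'$ is the least index in the connected component of $i$. Then $|v|$ is bounded independently of $q$, and $\la\nabla g_{ij},v\ra=|q_i-q_j|\ge2r_*$ for joined pairs. So $2r_*\sum\lambda_{ij}\le|v|\,|\sum\lambda_{ij}\nabla g_{ij}|$, the sums being over joined pairs.

Theorem \ref{main} therefore applies. Gradients of disjoint pairs are orthogonal, and $\la\nabla g_{ij},\nabla g_{ik}\ra$ is the cosine of the angle between $q_j-q_i$ and $q_k-q_i$. By (iii), the limit obeys Moreau's law at every collision, except possibly when one sphere receives simultaneous impulses from two others whose centres it sees under an acute angle. At such collisions, (i) and (ii) still hold.

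\begin{thebibliography}{99}

\bibitem{Ba} P.~Ballard, The dynamics of discrete mechanical systems with perfect unilateral constraints, \emph{Arch. Ration. Mech. Anal.} 154 (2000), 199--274.

\bibitem{BL} F.~Bernicot and A.~Lefebvre-Lepot, Existence results for nonsmooth second-order differential inclusions, convergence result for a numerical scheme and application to the modeling of inelastic collisions, \emph{Confluentes Math.} 2 (2010), 445--471; arXiv:1001.0701. Our references are to the version dated March 9, 2010.

\bibitem{BV} F.~Bernicot and J.~Venel, Existence of solutions for second-order differential inclusions involving proximal normal cones, arXiv:1006.2292.

\bibitem{Ma} B.~Maury, A time-stepping scheme for inelastic collisions, \emph{Numer. Math.} 102 (2006), 649--679.

\bibitem{MM} M.D.P.~Monteiro Marques, \emph{Differential Inclusions in Nonsmooth Mechanical Problems}, Birkh\"auser, 1993.

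\bibitem{Mo1} J.J.~Moreau, Standard inelastic shocks and the dynamics of unilateral constraints, in \emph{Unilateral Problems in Structural Analysis}, Springer, 1985, 173--221.

\bibitem{Mo2} J.J.~Moreau, Bounded variation in time, in \emph{Topics in Nonsmooth Mechanics}, Birkh\"auser, 1988, 1--74.

\bibitem{P04} L.~Paoli, Probl\`emes de vibro-impact : \'etude de la d\'ependance par rapport aux donn\'ees, \emph{C. R. Math. Acad. Sci. Paris} 339 (2004), 27--32.

\bibitem{P05} L.~Paoli, An existence result for non-smooth vibro-impact problems, \emph{J. Differential Equations} 211 (2005), 247--281.

\bibitem{P10} L.~Paoli, Time-stepping approximation of rigid-body dynamics with perfect unilateral constraints. I: The inelastic impact case, \emph{Arch. Ration. Mech. Anal.} 198 (2010), 457--503.

\bibitem{P11} L.~Paoli, A position-based time-stepping algorithm for vibro-impact problems with a moving set of constraints, \emph{Confluentes Math.} 3 (2011), 263--290.

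\bibitem{PS} L.~Paoli and M.~Schatzman, Penalty approximation for non smooth constraints in vibroimpact, \emph{J. Differential Equations} 177 (2001), 375--418.

\bibitem{Sc} M.~Schatzman, A class of nonlinear differential equations of second order in time, \emph{Nonlinear Anal.} 2 (1978), 355--373.

\bibitem{Ve} J.~Venel, A numerical scheme for a class of sweeping processes, \emph{Numer. Math.} 118 (2011), 367--400.

\bibitem{Ya} S.~Yablo, Paradox without self-reference, \emph{Analysis} 53 (1993), 251--252.

\end{thebibliography}

\end{document}
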